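# CM fibers of Shimura parametrizations without L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng determined the identity fibers of thirteen Shimura parametrizations and deduced the class number one theorem from each. His proof rests on the Gross–Zagier–Kolyvagin theorem and on the Yuan–Zhang–Zhang height formula. We prove his theorem in full without either result. If a CM trace had infinite order, one Hecke relation and one rational point would produce a number that violates Artin reciprocity.

## 1. Introduction

Let $E/\mathbf Q$ be one of the thirteen elliptic curves of Table 1, given by their LMFDB labels. Its conductor is $N=pq$ with $p<q$ prime. Let $X/\mathbf Q$ be the Shimura curve of discriminant $N$ and level one.

**Theorem 1** (Geng [Ge, Theorem 1.1]). *There is a parametrization $\varphi:X\to E$ over $\mathbf Q$, of degree $\delta$, whose fiber above $O$ consists exactly of the CM points in Table 1. An entry $(D,\nu)$ denotes the $\nu$ points of discriminant $D$. Starred points have ramification index two, and the others are unramified.*

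**Table 1.**

| $E$ | I: class number one | II: Atkin–Lehner fixed points | III: other points | $\delta$ |
|---|---|---|---|---|
| 446.a1 | (−4,2), (−8,2), (−19,4), (−43,4) | (−1784,32) | | 44 |
| 681.a1 | (−3,2), (−4,4), (−7,4), (−12,2), (−16,4), (−19,4), (−28,4), (−43,4) | (−2724,20) | | 48 |
| 707.a1 | (−7,2), (−8,4), (−11,4), (−28,2), (−67,4), (−163,4) | (−707,6), (−2828,18) | (−60,8) | 52 |
| 718.a1 | (−3,4), (−4,2), (−8,2), (−11,4), (−27,4) | (−2872,12) | | 28 |
| 817.a1 | (−4,4), (−11,4), (−16,4), (−43,2)\* | (−3268,12) | | 28 |
| 1077.a1 | (−3,2), (−4,4), (−12,2), (−16,4) | (−4308,24) | | 36 |
| 1126.a1 | (−3,4), (−4,2), (−11,4), (−19,4), (−27,4), (−67,4) | (−4504,22) | | 44 |
| 1137.a1 | (−4,4), (−16,4), (−19,4), (−67,4) | (−4548,20) | | 36 |
| 1466.b1 | (−8,2)\*, (−11,4), (−43,4), (−67,4) | (−2932,14), (−5864,58) | (−20,4), (−24,4), (−52,4), (−72,4) | 104 |
| 1477.a1 | (−4,4), (−11,4), (−16,4), (−43,4), (−163,4) | (−5908,16) | (−36,8), (−148,8) | 52 |
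| 1594.a1 | (−3,4), (−8,2)\*, (−19,4), (−27,4) | (−3188,30), (−6376,34) | (−20,4), (−72,4), (−88,4), (−148,4) | 96 |
| 1642.a1 | (−3,4), (−8,2), (−11,4), (−27,4) | (−6568,14) | | 28 |
| 1909.a1 | (−3,4), (−4,4), (−12,4), (−16,4), (−27,4) | (−7636,28) | (−75,8), (−100,8), (−667,8) | 72 |

Each row gives a proof of the class number one theorem of Heegner, Baker and Stark (§6).

**The previous proof.** The only proof I know of is Geng's. Its central step shows that certain traces of CM points are torsion, and it has two stages.

1. The Gross–Zagier–Kolyvagin theorem turns rational points on $E$, and on four quadratic twists, into zeros of $L$-functions. That theorem itself combines the formula of [GZ], Kolyvagin's descent and an analytic nonvanishing theorem for twists.
2. The formula of Yuan, Zhang and Zhang [YZZ], in untwisted and twisted form, turns these zeros into the vanishing of heights.

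**What is new.** We replace both stages by one direct argument, proved in full in §4. Its tools are the Eichler–Shimura congruence, Chebotarev's theorem, the Tate pairing over a finite field and Artin reciprocity. It uses no $L$-values, no height formula, no Selmer groups and no duality theorem in Galois cohomology. It treats twisted and untwisted traces together.

We also define $\varphi$ by a formula that is visibly rational and equivariant. This removes the Hodge class, the auxiliary CM base point and the descent argument of [Ge].

**Credit.** The argument of §4 is an elementary form of the first step of Kolyvagin's method [Ko]. Much stronger results of this kind are known [Ne], and we do not use them. The use of a split auxiliary prime follows Thaine [Th], Rubin [Ru] and the split Euler systems of Jetchev, Nekovář and Skinner. The definition of $\varphi$ is the Manin–Drinfeld trick.

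The final count in §5 follows Geng. In particular, the torsion criterion, the four points on twists and the treatment of $D=-60$ and $D=-3188$ come from [Ge]; all are proved here. Like Geng, we take the degree from the Ribet–Takahashi formula, and numerical invariants from standard tables.

## 2. Standard facts

### The elliptic curves

Minimal equations and discriminants are as follows.

| $N$ | coefficients | $\Delta$ | $N$ | coefficients | $\Delta$ |
|---|---|---|---|---|---|
| 446 | [1,−1,0,−4,4] | $2^2\cdot223$ | 1137 | [1,1,1,−2,2] | $-3^2\cdot379$ |
| 681 | [0,−1,1,0,2] | $-3^2\cdot227$ | 1466 | [1,−1,1,−42,105] | $2^{10}\cdot733$ |
| 707 | [0,1,1,−12,12] | $7^2\cdot101$ | 1477 | [1,0,0,−6,7] | $-7^2\cdot211$ |
| 718 | [1,0,1,−5,0] | $2^4\cdot359$ | 1594 | [1,−1,1,−27,75] | $-2^{10}\cdot797$ |
| 817 | [0,1,1,1,6] | $-19^2\cdot43$ | 1642 | [1,1,0,−1,5] | $-2^4\cdot821$ |
| 1077 | [1,1,1,−27,42] | $3^4\cdot359$ | 1909 | [0,0,1,−4,2] | $23\cdot83$ |
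| 1126 | [1,−1,0,2,4] | $-2^4\cdot563$ | | | |

For a prime $\ell\nmid N$, put $a_\ell=\ell+1-\#E(\mathbf F_\ell)$. For $r\in\{p,q\}$, put $a_r=1$ or $-1$ according as the reduction is split or nonsplit. Then $(a_p,a_q)=(1,-1)$ for $N=1466,1594,1909$, and $(a_p,a_q)=(-1,1)$ otherwise. In particular $a_pa_q=-1$.

Each curve has a rational point with abscissa $0$ or $1$. By [LM], none has a rational isogeny of prime degree. The last column of Table 1 is $\delta=\delta_0/(v_p(\Delta)v_q(\Delta))$, where $\delta_0$ is the classical modular degree recorded in [LM].

### The Shimura curve

Let $B$ be the quaternion algebra of discriminant $N$, and let $R$ be a maximal order. Then
$$X(\mathbf C)=B^\times\backslash\bigl((\mathbf C\smallsetminus\mathbf R)\times\widehat B^\times/\widehat R^\times\bigr),$$
and complex conjugation is $[z,g]\mapsto[\bar z,g]$ [Sh2].

For $r\mid N$, the valuation of the reduced norm identifies $B_r^\times/R_r^\times$ with $\mathbf Z$. The Atkin–Lehner involution $W_r$ multiplies $g$ by a uniformizer of $B_r$. Put $W_N=W_pW_q$. These involutions and the Hecke correspondences $T_\ell$ commute and are defined over $\mathbf Q$.

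At $\ell\nmid N$ the curve $X$ has good reduction, and $T_\ell$ reduces to the sum of Frobenius and its transpose. This is the Eichler–Shimura congruence [Sh1], [Ne, §1].

Modularity and the Jacquet–Langlands correspondence give an optimal quotient $\alpha:\operatorname{Jac}X\to E$ over $\mathbf Q$, with $\alpha T_\ell=a_\ell\alpha$ and $\alpha W_r=a_r\alpha$ [BD, §1]. Since $E$ is semistable and has no rational isogeny, the Ribet–Takahashi formula [RT] gives $\alpha\alpha^\vee=[\delta]$.

### CM points

References are [GR, Appendix] and [CV]. Let $\mathcal O_D$ be the order of discriminant $D<0$ in $K=\mathbf Q(\sqrt D)$. Let $h=h(D)$ be its class number and $H=H_D$ its ring class field. Complex conjugation acts on $\operatorname{Gal}(H/K)=\operatorname{Pic}\mathcal O_D$ by inversion.

Call $D$ *allowed* if its conductor is prime to $N$ and neither $p$ nor $q$ splits in $K$. Every $D$ in Table 1 is allowed. For allowed $D$, embed $K$ in $B$, and let $z$ be the fixed point of $K^\times$ in the upper half-plane. Then
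$$\operatorname{CM}(D)=\{[z,g]:K\cap g\widehat Rg^{-1}=\mathcal O_D\},\qquad \#\operatorname{CM}(D)=h\prod_{r\mid N}\Bigl(1-\Bigl(\frac Dr\Bigr)\Bigr).$$
This formula gives the numbers $\nu$ in Table 1.

These points are defined over $H$, and $\operatorname{Gal}(H/K)$ acts freely on them. The Artin symbol $\sigma_t$ of $t\in\widehat K^\times$ acts by $\sigma_t[z,g]=[z,tg]$.

Let $x\in\operatorname{CM}(D)$. If $r\mid N$ ramifies in $K$ as $\mathfrak r^2$, then a uniformizer of $K_r$ is one of $B_r$, so
$$\sigma_{\mathfrak r}x=W_rx.\tag{1}$$
If $\ell\nmid ND$ splits in $K$ as $\lambda\bar\lambda$, then [CV, §6]
$$T_\ell x=\sigma_\lambda x+\sigma_{\bar\lambda}x+e\sum_{\sigma\in\operatorname{Gal}(H_{D\ell^2}/H)}\sigma y\tag{2}$$
for some $y\in\operatorname{CM}(D\ell^2)$. Here $e=\#\mathcal O_D^\times/2$, and the sum has $(\ell-1)/e$ terms. Every $y\in\operatorname{CM}(D\ell^2)$ arises in this way from some $x$.

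### The Tate pairing

Let $\ell\nmid N$, and let $n$ be a prime dividing $\ell-1$. For $Z\in E(\mathbf F_\ell)[n]$, let $f_Z$ be a function with divisor $n(Z)-n(O)$. The formula $\langle Z,Q_1-Q_2\rangle=f_Z(Q_1)/f_Z(Q_2)$, for $Q_1,Q_2\notin\{Z,O\}$, computes a perfect bilinear pairing [FR]
$$E(\mathbf F_\ell)[n]\times E(\mathbf F_\ell)/nE(\mathbf F_\ell)\longrightarrow\mathbf F_\ell^\times/\mathbf F_\ell^{\times n}.$$

## 3. Torsion and the parametrization

For every prime $n$, *the Galois image on $E[n]$ contains $\mathrm{SL}_2(\mathbf F_n)$*. Indeed, the image is irreducible. Its order is divisible by $n$, by the Tate uniformization at $q$, because $v_q(\Delta)=1$. Any such subgroup contains $\mathrm{SL}_2(\mathbf F_n)$ [Se, Proposition 15].

**Lemma 2.** *The curve $E$ has no nonzero torsion point over a field of degree at most $2$. If it has one over $H_D$, then $3\mid h(D)$ and $K=\mathbf Q(\sqrt\Delta)$.*

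*Proof.* By irreducibility, if a point of prime order $n$ is defined over a Galois extension of $\mathbf Q$, then so is all of $E[n]$. This proves the first claim.

In the second case, the image of $\operatorname{Gal}(H/K)$ is an abelian subgroup of index at most $2$ in the Galois image. For odd $n$ it would contain all transvections, which do not commute. So $n=2$, and the subgroup is $A_3\subset S_3$. Its fixed field is $\mathbf Q(\sqrt\Delta)$. ∎

Every group $\mathrm{SL}_2(\mathbf F_n)$ has an element without eigenvalue $1$. By Chebotarev's theorem, the integers $\ell+1-a_\ell$ for $\ell\nmid N$ therefore have no common prime factor. Choose finitely many integers $c_\ell$ with $\sum c_\ell(\ell+1-a_\ell)=1$. The correspondence $\theta=\sum c_\ell(\ell+1-T_\ell)$ has degree zero, so we may define
$$\varphi(x)=\alpha(\theta x).$$

This is a morphism $X\to E$ over $\mathbf Q$. On the Jacobian it induces $\alpha\theta=\alpha$, so $\deg\varphi=\delta$. Extend $\varphi$ additively to divisors. Since $\theta$ commutes with $T_\ell$ and $W_r$,
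$$\varphi(T_\ell x)=a_\ell\varphi(x),\qquad\varphi(W_rx)=a_r\varphi(x).\tag{3}$$

## 4. A rational point forces the CM trace to be torsion

**Theorem 3.** *Let $D$ be allowed and let $x\in\operatorname{CM}(D)$. Let $d$ be $1$ or a positive fundamental discriminant, and let $\psi$ be the character of $\mathbf Q(\sqrt d)$. Suppose that $\sqrt d\in H$, that $\left(\frac dN\right)=1$, and that the twist $E^d$ has a nonzero rational point. Then*
$$P=\sum_{\sigma\in\operatorname{Gal}(H/K)}\psi(\sigma)\,\varphi(\sigma x)$$
*is a torsion point.*

The hypotheses always hold for $d=1$.

*Proof.* Let $\eta$ be the quadratic character of $K$. The point on $E^d$ is a point $Q\in E(\mathbf Q(\sqrt d))$, and it has infinite order by Lemma 2.

**Step 1: $P$ and $Q$ have opposite signs under complex conjugation.** We claim that
$$\gamma Q=\psi(\gamma)Q,\qquad\gamma P=\eta(\gamma)\psi(\gamma)P\qquad\text{for all }\gamma\in\operatorname{Gal}(H/\mathbf Q).\tag{4}$$
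Only the identity $\bar P=-P$ needs proof. The calculation is standard (compare [GR, Appendix]).

Write $B=K\oplus Kj$, with $ja=\bar aj$ for $a\in K$ and $j^2=b\in\mathbf Q^\times$. Then $j$ exchanges $z$ and $\bar z$. So if $x=[z,g]$, then $\bar x=[z,jg]$. Define $t\in\widehat K^\times$ as follows.

- Let $v\nmid N$. The order $g_vR_vg_v^{-1}$ is the endomorphism ring of a lattice with multiplier ring $\mathcal O_D\otimes\mathbf Z_v$. Such a lattice is isomorphic to $\mathcal O_D\otimes\mathbf Z_v$. Conjugation on it is an antilinear involution $\iota_v\in g_vR_v^\times g_v^{-1}$. Put $t_v=j\iota_v\in K_v^\times$. Then $jg_v\in t_vg_vR_v^\times$ and $t_v\bar t_v=j^2=b$.
- Let $r\mid N$. Choose $t_r\in K_r^\times$ with $v_r(t_r\bar t_r)=v_r(b)-1$. This is clearly possible if $r$ ramifies. If $r$ is inert, it is possible because $B_r$ is a division algebra, so that $v_r(b)$ is odd.

By construction $\bar x=W_N\sigma_tx$. The idele $t\bar t/b$ equals $1$ at the primes $v\nmid N$ and has valuation $-1$ at $p$ and $q$. Hence $\psi(\sigma_t)=\left(\frac dN\right)=1$. Since $a_pa_q=-1$, equation (3) gives
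$$\bar P=-\sum_\sigma\psi(\sigma)\,\varphi(\sigma^{-1}\sigma_tx)=-P.$$

**Step 2: an auxiliary prime.** Suppose that $P$ has infinite order. By the Mordell–Weil theorem, there is a prime $n\nmid6h$ with $P,Q\notin nE(H)$.

Put $G=\operatorname{Gal}(\overline{\mathbf Q}/H)$, and let $U$ be the kernel of its action on $E[n]$. The image of $G$ still contains $\mathrm{SL}_2(\mathbf F_n)$, because this group is perfect and $H/\mathbf Q$ is solvable.

Choose $P'$ with $nP'=P$, and put $\kappa_P(s)=sP'-P'\in E[n]$ for $s\in G$. Let $\epsilon\in G$ act on $E[n]$ as $-1$. After adding $\frac12\kappa_P(\epsilon)\in E[n]$ to $P'$, we have $\epsilon P'=P'$. Then $\kappa_P(\epsilon s\epsilon^{-1})=-\kappa_P(s)$.

If $\kappa_P$ vanished on $U$, it would factor through $G/U$, where $\epsilon$ is central. This would force $\kappa_P=0$ and $P'\in E(H)$, contrary to the choice of $n$. So $\kappa_P|_U$ is a nonzero homomorphism with $G$-stable image, and is therefore onto $E[n]$. Define $Q'$ and $\kappa_Q$ in the same way; then $\kappa_Q|_U$ is also onto.

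Let $s_0\in G$ act on $E[n]$ as a transvection, and put $C=\ker(s_0-1)=\operatorname{im}(s_0-1)$. For $u\in U$ we have $\kappa_P(us_0)=\kappa_P(u)+\kappa_P(s_0)$. So the elements $u$ with $\kappa_P(us_0)\in C$ form a coset of a subgroup of index $n$, and likewise for $Q$. Two such cosets cannot cover $U$. Hence some $s=us_0$ satisfies $\kappa_P(s)\notin C$ and $\kappa_Q(s)\notin C$.

The field $H(E[n],P',Q')$ is Galois over $\mathbf Q$, by (4). By Chebotarev's theorem it has a prime with Frobenius $s$, lying above some $\ell\nmid nND$. Let $w$ be the prime of $H$ below it. Then $\ell$ splits completely in $H$, and
$$\ell\equiv1,\quad a_\ell\equiv2\pmod n,\qquad E(\mathbf F_\ell)[n]=C.$$

For a prime $v\mid\ell$ of $H$, write $P_v,Q_v\in E(\mathbf F_\ell)$ for the reductions. If $P_w$ were divisible by $n$ in $E(\mathbf F_\ell)$, then $\kappa_P(s)$ would lie in $(s-1)E[n]=C$. The same applies to $Q_w$. So each of $P_w$ and $Q_w$ generates $E(\mathbf F_\ell)/nE(\mathbf F_\ell)$, a group of order $n$.

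Put $k=\#E(\mathbf F_\ell)/n$. The $n$-part of $E(\mathbf F_\ell)$ is cyclic, so $kP_w$ generates $C$. Since the Tate pairing is perfect,
$$\langle kP_w,2Q_w\rangle\ne1.\tag{5}$$
Replacing $Q$ by $2Q$ if necessary, we may also assume that $Q_w\ne\pm kP_w$. By (4), we then have $\pm Q_v\notin\{O,kP_v\}$ for every $v\mid\ell$.

**Step 3: a point of trace zero.** Consider the ring class field of $K$ of conductor $\ell$. Over the Hilbert class field it is cyclic of degree $2(\ell-1)/\#\mathcal O_K^\times$, totally ramified above $\ell$, and unramified elsewhere. Take its subextension of degree $n$, and let $L\subset H_{D\ell^2}$ be the compositum of that field with $H$. It has the following properties.

- $L/H$ is cyclic of degree $n$, totally ramified at each prime above $\ell$, and unramified elsewhere.
- $L/\mathbf Q$ is Galois, and $\operatorname{Gal}(H/\mathbf Q)$ acts on $\operatorname{Gal}(L/H)$ through $\eta$.
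- The primes above $N$ split completely in $L/H$. Indeed, the square of a prime of $K$ above $N$ is generated by a rational integer. So its Frobenius in $L/K$ has order at most $2$, while $n$ is odd.

We claim that there is a point $S\in E(L)$ with
$$\operatorname{Tr}_{L/H}S=O,\qquad S\equiv kP\ \text{ modulo every prime above }\ell.\tag{6}$$
By linearity, it suffices to prove this with $\varphi(x)$ in place of $P$, for an arbitrary $x\in\operatorname{CM}(D)$. Take $y$ as in (2), and put
$$S=e\operatorname{Tr}_{H_{D\ell^2}/L}\varphi(y)-\frac{a_\ell-2}{n}\,\varphi(x).$$
Since $\sigma_\lambda$ and $\sigma_{\bar\lambda}$ fix $x$, equations (2) and (3) show that $S$ has trace zero.

At a prime above $\ell$, the point $x$ reduces to an $\mathbf F_\ell$-rational point. By the Eichler–Shimura congruence, every point of $T_\ell x$ has the same reduction as $x$. The map $\varphi$ commutes with reduction, by the Néron mapping property. Therefore
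$$S\equiv\Bigl(\frac{\ell-1}{n}-\frac{a_\ell-2}{n}\Bigr)\varphi(x)=k\,\varphi(x).$$
This proves (6).

**Step 4: reciprocity.** By (6), there is a function $f$ on $E$, defined over $H$, with divisor
$$\sum_{\rho\in\operatorname{Gal}(L/H)}(\rho S)-n(O).$$
The points $\pm Q$ avoid this divisor, because they do so modulo $w$. Put
$$\beta=f(Q)/f(-Q)\in H^\times.$$
We compute the local Artin symbols $(\beta)_v\in\operatorname{Gal}(L/H)$ at the places $v$ of $H$.

The symbol is trivial where $v$ splits in $L$. This covers the infinite places and the primes above $N$. At any other $v$, the curve $E$ has good reduction and $L$ has a single prime above $v$. Multiplying $f$ by a constant does not change $\beta$. So we may assume that the divisor of $f$ on the smooth model at $v$ has no vertical component.

*Suppose $v\nmid\ell$.* In terms of intersection numbers of sections,
$$\operatorname{ord}_vf(Q)=\sum_\rho(\rho S\cdot Q)_v-n\,(O\cdot Q)_v.$$
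Each $\rho$ fixes $Q$ and the prime above $v$, so the $n$ terms of the sum are equal. The same holds for $-Q$. Hence $n\mid\operatorname{ord}_v\beta$. Since $v$ is unramified in $L$, we get $(\beta)_v=1$.

*Suppose $v=\gamma w$, with $\gamma\in\operatorname{Gal}(H/\mathbf Q)$.* The local extension is totally and tamely ramified of degree $n$. So a unit has trivial symbol exactly when its residue is an $n$-th power. Let $c$ be a rational integer representing the class (5). Then $(c)_w\neq1$.

By (6), the reduction of $f$ at $v$ has divisor $n(kP_v)-n(O)$. So $\beta$ is a unit at $v$, and by (4) its residue modulo $n$-th powers is
$$\langle kP_v,2Q_v\rangle=c^{\eta(\gamma)}.$$
On the other hand, functoriality of the Artin symbol gives $(c)_{\gamma w}=\gamma\,(c)_w\,\gamma^{-1}=(c)_w^{\eta(\gamma)}$. The two signs cancel, so $(\beta)_v=(c)_w$.

There are $2h$ primes of $H$ above $\ell$. Artin reciprocity now gives
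$$1=\prod_v(\beta)_v=(c)_w^{2h}.$$
But $(c)_w$ has order $n$, and $n\nmid2h$. This contradiction proves the theorem. ∎

## 5. Proof of Theorem 1

Let $D$ occur in the row of $E$, and let $x\in\operatorname{CM}(D)$.

### The point $\varphi(x)$ is torsion

First take $(N,D)=(707,-60)$. We have $h(-15)=2$, and both primes above $2$ represent the nontrivial class $\sigma$. By (2), there is $x_0\in\operatorname{CM}(-15)$ with $T_2x_0=2\sigma x_0+x$. This curve has $a_2=-2$, so
$$\varphi(x)=-2\bigl(\varphi(x_0)+\varphi(\sigma x_0)\bigr).$$
This is torsion by Theorem 3 with $d=1$.

In all other cases, decompose $\varphi(x)$ in $E(H)\otimes\mathbf C$ according to the characters $\chi$ of $\operatorname{Pic}\mathcal O_D$. The trivial component vanishes by Theorem 3 with $d=1$. By (1) and (3), the $\chi$-component vanishes unless
$$\chi(\mathfrak r)=a_r\quad\text{for every prime }r\mid\gcd(N,D).\tag{7}$$
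It remains to consider the nontrivial characters that satisfy (7).

- **Column I.** There are none, since $h=1$.
- **Column II.** Here $D=-m$ or $-4m$, with $m\mid N$ and $\prod_{r\mid m}a_r=-1$. There are none, since $\prod_{r\mid m}\mathfrak r=(\sqrt{-m})$ is principal.
- **Column III, $N=1466,1594$.** There are none, since $h=2$, the prime above $2$ is not principal, and $a_2=1$.
- **Column III, $N=1477,1909$.** There is exactly one, the genus character attached to the factor $d$ in the table below. In the first four cases this holds because $h=2$ and $\gcd(N,D)=1$. For $D=-667$ it holds because $h=4$, the prime above $23$ has order $2$, and $a_{23}=\left(\frac{29}{23}\right)=1$.

In the last case, write $E^d$ as $dY^2=F(\xi)$. Here $F=4\xi^3+\xi^2-24\xi+28$ for $N=1477$, and $F=4\xi^3-16\xi+9$ for $N=1909$.

| $N$ | $D=d\cdot d'$ | point $(\xi,Y)$ on $E^d$ |
|---|---|---|
| 1477 | $-36=12\cdot(-3)$ | $(-2,\ 2)$ |
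| 1477 | $-148=37\cdot(-4)$ | $(26/37,\ 812/37^2)$ |
| 1909 | $-75=5\cdot(-15)$ | $(-1/5,\ 39/5^2)$ |
| 1909 | $-100=5\cdot(-20)$ | $(-1/5,\ 39/5^2)$ |
| 1909 | $-667=29\cdot(-23)$ | $(-13/29,\ 621/29^2)$ |

In each line $\sqrt d\in H$ by genus theory, and $\left(\frac dN\right)=1$. Theorem 3 therefore kills the remaining component. So $\varphi(x)$ is torsion in every case.

### The point $\varphi(x)$ is $O$

A class number divisible by $3$ occurs only in column II, for $N=707,718,817,1077,1594$. For $N=707,718,1077$ we have $\Delta>0$. For $N=817$ we have $K=\mathbf Q(\sqrt{-817})$, whereas $\mathbf Q(\sqrt\Delta)=\mathbf Q(\sqrt{-43})$. So Lemma 2 gives $\varphi(x)=O$, except possibly when $(N,D)=(1594,-3188)$.

We need a parity remark. Suppose that an Atkin–Lehner involution $W$ fixes a point of $X$. The ramification index of $\varphi$ at that point is *even* if $\varphi W=\varphi$, and *odd* if $\varphi W=-\varphi$. To see this, use local coordinates in which the involutions act by negation.

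Now let $N=1594$. By Ogg's description of fixed points [Og],
$$\operatorname{Fix}(W_{797})=\operatorname{CM}(-3188),\qquad\operatorname{Fix}(W_N)=\operatorname{CM}(-6376).$$
The second set maps to $O$, as just shown. The first is a single Galois orbit of $30$ points, and it maps into $E[2]$ because $a_{797}=-1$.

Suppose that this orbit does not map to $O$. Galois permutes the three points of order two transitively, so each such point $Z$ has exactly $10$ preimages in the orbit. Count the fiber above $Z$, with multiplicity, by orbits of $\{1,W_2,W_{797},W_N\}$. Point stabilizers on a curve are cyclic, and no point of this fiber is fixed by $W_N$. So there are three kinds of orbit.

- A free orbit contributes a multiple of $4$.
- An orbit fixed by $W_2$ has two points of even index, so it also contributes a multiple of $4$.
- Each of the five orbits fixed by $W_{797}$ has two points of odd index, so it contributes $2$ modulo $4$.

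Hence $96\equiv10\pmod4$, which is false. So $\varphi(x)=O$ in this case too.

### The count

Each starred entry has $h=1$ and a prime $r\mid\gcd(N,D)$ with $a_r=1$. By (1), its points are fixed by $W_r$, so they have even ramification index.

Count the starred points twice and all other listed points once. In every row the total is $\delta=\deg\varphi$. So the fiber contains no other point, and these multiplicities are exact. ∎

Our map is the one in [Ge], since both induce $\alpha$ and both send the listed CM points to $O$.

## 6. Class number one

**Corollary 4.** *Fix any row of Table 1. If $D<0$ is fundamental and $h(D)=1$, then either $D$ appears in column I of that row, or $|D|\le4q$.*

*Proof.* A prime $r$ that is not inert in $K$ is the norm of an element of $\mathcal O_K\smallsetminus\mathbf Z$, so $|D|\le4r$. Thus if $|D|>4q$, both $p$ and $q$ are inert, and $\operatorname{CM}(D)$ is nonempty. It lies above $O$ by Theorem 3 and Lemma 2. By Theorem 1, $D$ appears in the row. ∎

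So each row reduces the class number one problem to a finite check. For example, the row $N=817$ gives $|D|\le172$. If $|D|>20$, then $2$, $3$ and $5$ are inert. The first two conditions give $|D|\equiv19\pmod{24}$, and the third excludes $91$, $115$ and $139$. After listing the reduced forms with $|D|\le20$, we are left with
$$D=-3,\,-4,\,-7,\,-8,\,-11,\,-19,\,-43,\,-67,\,-163.$$
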